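\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathtt{err}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\optrelu}{\mathtt{opt}_{\mathsf{relu}}}
\newcommand{\alg}{\mathtt{ALG}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\begin{center}
  {\Large The optimal exponent for proper agnostic learning of a single neuron}\\
  \vspace{.4cm}
  {\large Claude. Autonomous unpublished manuscript}
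\end{center}

\begin{abstract}
  Let $(X,Y)\in\R^d\times[0,1]$ have an arbitrary distribution in which the
  one-dimensional projections of $X$ have bounded $p$-th moments. Let $\opt$ be
  the least squared error of a neuron $u(\ip{w}{X})$ with $\norm{w}\le1$ and $u$
  monotone and Lipschitz. Known polynomial time learners guarantee error
  $O(\sqrt{\opt})+\eps$, and no better exponent was known even for a ReLU on the
  unit ball. We give a linear program that outputs a neuron with error
  $O(\opt^{\kappa_p})+\eps$, where $\kappa_p=\frac{2p-2}{3p-2}$. On the unit ball
  this is $O(\opt^{2/3})+\eps$. We then prove, for every $p\in[2,\infty]$, that no
  polynomial time learner that outputs a neuron has a larger exponent, unless
  $k$-Clique has a randomized fixed-parameter algorithm. For proper learners this
  answers the request of \citet{GGKS23} for tight bounds. Finally, we show
  unconditionally that efficient learners which use the labels only through
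  correlations cannot exceed the exponent $1/2$, whatever predictor they output.
\end{abstract}

\section{Introduction}
\subsection{Problem formulation}\label{sec:problem}

Let $P$ be a distribution of pairs $(X,Y)\in\R^d\times[0,1]$. Let $\cU$ be the set
of nondecreasing $1$-Lipschitz functions $u:\R\to[0,1]$, which we call
\emph{links}. A \emph{neuron}, or single-index model, is a function
$f_{u,w}(x)=u(\ip{w}{x})$. Define
\[
  \err(f)=\E_P[(f(X)-Y)^2]
  \qquad\text{and}\qquad
  \opt=\inf_{u\in\cU,\ \norm{w}\le1}\err(f_{u,w}).
\]
A learner receives independent samples from $P$, and it is \emph{proper} if it
outputs a neuron. We ask for the largest $\kappa$ such that a proper learner can
reach error $O(\opt^{\kappa})+\eps$ in time polynomial in $d$ and $1/\eps$. We
assume nothing about how $Y$ depends on $X$, and only the following about $X$.

\begin{definition}[Moment bounded]\label{def:moment}
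  For $p\in[2,\infty]$, we call $P$ \emph{$p$-th moment bounded} if
  $\norm{\ip{v}{X}}_{L^p}\le\norm{v}$ for every $v\in\R^d$.
\end{definition}

The case $p=\infty$ consists of all distributions with $X$ in the unit ball. The
answer to our question is
\[
  \kappa_p=\frac{2-2/p}{3-2/p},
\]
which increases from $\kappa_2=1/2$ through $\kappa_4=3/5$ to $\kappa_\infty=2/3$.

\begin{theorem}[Informal]\label{thm:upper-informal}
  Let $P$ be $p$-th moment bounded and let $n\gtrsim d/\eps^2$. From $n$ samples,
  our algorithm $\alg$ computes in polynomial time a neuron with expected error at
  most $20\,\opt^{\kappa_p}+\eps$.
\end{theorem}

\begin{theorem}[Informal]\label{thm:hard-informal}
  Let $p\in[2,\infty]$ and $\gamma>0$. Unless $k$-Clique has a randomized
  fixed-parameter algorithm, no polynomial time proper learner has error
  $O(\opt^{\kappa_p+\gamma})+\eps$ on all $p$-th moment bounded distributions.
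\end{theorem}

To our knowledge, the best previous exponent was $1/2$ for every $p$, even for
improper learners and even when the link is known to be the ReLU.
\citet{GGKS23} obtained this exponent for unknown links under bounded second
moments, and asked for a tight characterization of the achievable error together
with matching algorithms. Theorems~\ref{thm:upper-informal}
and~\ref{thm:hard-informal} determine the exponent for proper learners. The square
root is optimal at $p=2$, and it can be improved for every $p>2$.

The earlier algorithms are built from gradients and calibration steps that are
linear in the labels. Our last result shows that this is a real restriction.

\begin{theorem}[Informal]\label{thm:csq-informal}
  Let $\gamma>0$. No learner, proper or improper, reaches error
  $O(\opt^{1/2+\gamma})+\eps$ on the unit ball from polynomially many correlations
  $\E[Yg(X)]$ given to inverse polynomial accuracy.
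\end{theorem}

We do not determine the best exponent for improper learners with unrestricted
access to the labels. Section~\ref{sec:csq} ends with an obstacle to improving on
$2/3$ for such learners.

Section~\ref{sec:algorithm} presents $\alg$, and Section~\ref{sec:analysis}
analyzes it on a fixed dataset. Sections~\ref{sec:performance},
\ref{sec:hardness} and~\ref{sec:csq} contain the formal versions of
Theorems~\ref{thm:upper-informal}, \ref{thm:hard-informal}
and~\ref{thm:csq-informal}.

\subsection{Related work}\label{sec:related}

When $\E[Y\mid X]$ is itself a neuron, the Isotron and GLMtron algorithms
\citep{KS09,KKKS11} learn it under any distribution on the unit ball. In the
agnostic setting, \citet{FCG20} show that gradient descent reaches $O(\opt)+\eps$
for links with slope bounded away from zero. For the ReLU they obtain
$O(\sqrt{\opt})+\eps$ under a nondegeneracy condition. The square root bound of
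\citet{GGKS23} covers all links and rests on omniprediction, a connection that
\citet{HTY25} develop further. \citet{GKKT17} learn a ReLU on the unit ball to
error $\opt+\eps$ in time exponential in $1/\eps$.

Stronger guarantees are known when $X$ is also anti-concentrated. \citet{GKK19}
reach $O(\opt^{2/3})+\eps$ for the ReLU under Gaussian inputs, by thresholding the
labels and calling a distribution-specific halfspace learner. Constant factor
approximations for log-concave and similar inputs followed
\citep{DGKKS20,DKTZ22,ZWDD24}. These results do not apply under
Definition~\ref{def:moment} alone.

For arbitrary inputs, \citet{DKMR22} rule out constant factor approximations under
an average-case assumption, even for improper learners. \citet{GKMR21} prove that
minimizing the training error of a ReLU with unrestricted weights is NP-hard to
within an almost polynomial factor. We use their gadget for making a ReLU pay for
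each nonzero weight. To identify the exponent, we need a nearly linear gap, and it
must survive the small constraint violations that Definition~\ref{def:moment}
forces us to tolerate. Our construction of this gap is related to the gap theorems
for list assignments of \citet{BK22} and \citet{GRS24}, and to the use of
dispersers for inapproximability by \citet{Umans99}. Its main tool is a lossless
expander; see \citet{TUZ07}.

Our algorithm charges errors to pairs of conflicting points. Matchings and vertex
covers of such pairs are the standard way to measure distance from monotone or
Lipschitz functions in property testing \citep{FLNRRS02,BRY14}. In robust
covariance estimation, \citet{DHK25} use disjoint conflicting pairs to limit the
number of clean points that one outlier can implicate. The margin $\theta$ below
plays the role of the insensitive zone in support vector regression
\citep{Vapnik95}.

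\subsection{Notation}

\paragraph{Vectors and norms}
We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$, and apply the latter to vectors
coordinatewise. The symbol $\norm{\cdot}$ denotes the Euclidean norm or the
operator norm, and $\norm{\cdot}_1$ denotes the $\ell_1$ norm. For $g\in\R^n$ we
put $\norm{g}_{p,n}=(\frac1n\sum_i|g_i|^p)^{1/p}$, with the maximum when
$p=\infty$. The conjugate exponent of $p$ is always $q\in[1,2]$. The average
squared error on the dataset is $\err_n$.

\paragraph{Entropy}
Logarithms are natural unless a base is shown. We write $H$ for Shannon entropy and
$H_2$ for the binary entropy function. The total variation distance is half the
$\ell_1$ distance.

\section{Algorithm description}\label{sec:algorithm}

\begin{algorithm}[h]
  \DontPrintSemicolon
  \caption{Learning a neuron by covering conflicts ($\alg$)}\label{alg:main}
  \KwIn{Dataset $(x_1,y_1),\dots,(x_n,y_n)\in\R^d\times[0,1]$}
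  \KwOut{A link $\hat u\in\cU$ and a vector $\hat w\in\R^d$}
  $\Theta\leftarrow\{2^{-j}:0\le j\le\lceil\log_2n\rceil\}$\;
  \For{$\theta\in\Theta$}{
    Solve the linear program~\eqref{eq:lp} and let $V_\theta$ be its value\;
  }
  Let $(\hat w,c)$ be an optimal solution for a $\theta$ that minimizes
  $\theta^2+V_\theta$\;
  $\hat u(t)\leftarrow
    \max_{i\in[n]}\big(y_i-\sqrt{c_i}-(\ip{\hat w}{x_i}-t)_+\big)_+$\label{line:link}\;
  \Return{$(\hat u,\hat w)$}
\end{algorithm}

If a neuron with weights $w$ fits the data exactly, then
$\ip{w}{x_i-x_j}\ge y_i-y_j$ whenever $y_i>y_j$. These inequalities do not involve
the link. We weaken each of them by a margin $\theta$, and say that a pair is in
\emph{conflict} if the weakened inequality fails. Each point then pays an amount
$c_i$, and the two payments must cover each conflict. With
$a_{ij}=y_i-y_j-\theta$, the program is
\begin{equation}\label{eq:lp}
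  \begin{aligned}
    \text{minimize}\quad
     & \frac1n\sum_{i=1}^nc_i\quad\text{over }w\in\R^d,\ c\in[0,\infty)^n, \\
    \text{subject to}\quad
     & c_i+c_j\ge a_{ij}\big(a_{ij}-\ip{w}{x_i-x_j}\big)
    \quad\text{for all $i,j$ with }a_{ij}>0.
  \end{aligned}
\end{equation}

Two features of this program determine the exponent. First, two points whose
residuals are at most $\theta/2$ are never in conflict. Small residuals spread over
the whole dataset therefore cost nothing, at the price of about $\theta^2$ in the
final error. Second, a point with a large residual pays once, however many
conflicts it takes part in. At most an $O(\opt/\theta^2)$ fraction of the points
have large residuals, and the moment bound controls the projections of so small a
set. The program thus has value $O(\opt^{1-1/p}\theta^{-(1-2/p)})$, and balancing
this against $\theta^2$ gives $\opt^{\kappa_p}$.

The algorithm needs neither $p$ nor $\opt$. If one wants $\norm{\hat w}\le1$, one
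can add this convex constraint to~\eqref{eq:lp}, and the analysis is unchanged for
comparators that satisfy it. The square roots in Line~\ref{line:link} may be
rounded to multiples of $1/n$, which changes the error by $O(1/n)$.

\section{Analysis of \texorpdfstring{$\alg$}{ALG} on a fixed dataset}
\label{sec:analysis}

The first lemma turns a cheap cover into an accurate neuron. The formula for
$\hat u$ is a one-sided form of the extension of \citet{McShane34}.

\begin{lemma}\label{lem:rounding}
  The output of $\alg$ satisfies $\hat u\in\cU$ and
  $\err_n(f_{\hat u,\hat w})\le2\min_{\theta\in\Theta}(\theta^2+V_\theta)$.
\end{lemma}
\begin{proof}
  Each function in the maximum of Line~\ref{line:link} lies in $\cU$, so $\hat u$
  does too. Let $\theta$ be the selected margin and $s_i=\ip{\hat w}{x_i}$. We claim
  that for all $i,j$,
  \begin{equation}\label{eq:pair}
    b_{ij}:=a_{ij}-(s_i-s_j)_+\le\sqrt{c_i}+\sqrt{c_j}.
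  \end{equation}
  We may assume $b_{ij}>0$. Then both $a_{ij}$ and $a_{ij}-(s_i-s_j)$ are at least
  $b_{ij}$. The constraint for $(i,j)$ gives $c_i+c_j\ge b_{ij}^2$, which
  implies~\eqref{eq:pair}.

  The term $i=j$ in the maximum shows that $\hat u(s_j)\ge y_j-\sqrt{c_j}$.
  By~\eqref{eq:pair}, every term is at most $y_j+\theta+\sqrt{c_j}$. Hence
  $(\hat u(s_j)-y_j)^2\le2\theta^2+2c_j$, and we average over $j$.
\end{proof}

The second lemma builds a cover from any neuron.

\begin{lemma}\label{lem:cover}
  Let $u\in\cU$, $w\in\R^d$, $\theta>0$ and $p\in[2,\infty]$. Put
  \[
    g_i=\big(|f_{u,w}(x_i)-y_i|-\theta/2\big)_+
    \qquad\text{and}\qquad
    m_i=\tfrac12+|\ip{w}{x_i}|.
  \]
  Then $V_\theta\le2\norm{g}_{q,n}\norm{m}_{p,n}$.
\end{lemma}
\begin{proof}
  Fix a pair with $a=a_{ij}>0$ and let $s=\ip{w}{x_i-x_j}$. Since $u$ is
  nondecreasing and $1$-Lipschitz, $f_{u,w}(x_i)-f_{u,w}(x_j)\le s_+$. Therefore
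  $a\le s_++g_i+g_j$. We also have $a\le1$. If $s\ge0$, these bounds give
  $a(a-s)\le g_i+g_j$. If $s<0$, they give $a(a-s)\le(g_i+g_j)(1+|s|)$. In both
  cases
  \begin{equation}\label{eq:conflict}
    a(a-s)\le(g_i+g_j)(m_i+m_j).
  \end{equation}
  If $g=0$, then $(w,0)$ is feasible. Otherwise let $\bar g=g/\norm{g}_{q,n}$ and
  $\bar m=m/\norm{m}_{p,n}$. Define $\phi_i=\bar g_i^q/q+\bar m_i^p/p$ when
  $p<\infty$, and $\phi_i=\bar g_i$ when $p=\infty$. The $\phi_i$ have average $1$.
  Apply Young's inequality to each of the four products below, or use
  $\bar m\le1$ when $p=\infty$, to obtain
  \[
    (\bar g_i+\bar g_j)(\bar m_i+\bar m_j)\le2(\phi_i+\phi_j).
  \]
  By~\eqref{eq:conflict}, the vector $w$ and the payments
  $c_i=2\norm{g}_{q,n}\norm{m}_{p,n}\phi_i$ are feasible.
\end{proof}

\section{Performance of \texorpdfstring{$\alg$}{ALG} for moment bounded data}
\label{sec:performance}

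The formal guarantee uses only the moments of the comparator's own projection.
Taking $B=1$ in it gives Theorem~\ref{thm:upper-informal}.

\begin{theorem}\label{thm:upper}
  Let $P$ be any distribution on $\R^d\times[0,1]$, and let $\hat f$ be the neuron
  that $\alg$ computes from $n$ independent samples. Let $p\in[2,\infty]$,
  $u\in\cU$, $w\in\R^d$ and $B\ge\max\{1,\norm{\ip{w}{X}}_{L^p}\}$. Then, for an
  absolute constant $C$,
  \[
    \E\,\err(\hat f)\le20\,B^{2(1-\kappa_p)}\err(f_{u,w})^{\kappa_p}+C\sqrt{d/n}.
  \]
\end{theorem}
\begin{proof}
  Let $\alpha=\err(f_{u,w})$, and define $\theta_*\ge0$ by
  $\theta_*^{3-2/p}=B\alpha^{1-1/p}$. Then
  $\theta_*^2=B^{2(1-\kappa_p)}\alpha^{\kappa_p}$. We may assume $\theta_*\le1$,
  since $\err(\hat f)\le1$. Let $\theta$ be the smallest element of $\Theta$ with
  $\theta\ge\theta_*$, so that $\theta^2\le4\theta_*^2+n^{-2}$.

  Take expectations in Lemma~\ref{lem:cover}, and apply H\"older's inequality and
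  then Lemma~\ref{lem:excess}. This gives
  \[
    \E V_\theta\le2\norm{g_1}_{L^q}\norm{m_1}_{L^p}
    \le2\cdot\alpha^{1-1/p}(\theta/2)^{-(1-2/p)}\cdot\frac{3B}{2}
    \le6\,\theta_*^{3-2/p}\theta^{-(1-2/p)}\le6\theta_*^2.
  \]
  Lemma~\ref{lem:rounding} now yields $\E\,\err_n(\hat f)\le20\theta_*^2+2n^{-2}$,
  and Lemma~\ref{lem:uniform} completes the proof.
\end{proof}

When the link is given in advance, one may want the output to use that same link.
It then suffices to shrink the residuals in GLMtron. Let
$\psi_\theta(r)=\operatorname{sign}(r)(|r|-\theta)_+$, and let $\Pi$ be the
Euclidean projection onto the unit ball.

\begin{proposition}\label{prop:known}
  Let $P$ be $p$-th moment bounded, $u\in\cU$ and $\norm{w_*}\le1$. Let $\theta>0$
  satisfy $\theta^2\ge\err(f_{u,w_*})^{\kappa_p}$. Given independent samples
  $(X_t,Y_t)$, set $w_1=0$ and
  \[
    w_{t+1}=\Pi\Big(w_t-\frac{1}{\sqrt{nd}}\,
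    \psi_\theta\big(f_{u,w_t}(X_t)-Y_t\big)X_t\Big).
  \]
  If $I$ is uniform in $[n]$, then
  $\E\,\err(f_{u,w_I})\le12\theta^2+3\sqrt{d/n}$.
\end{proposition}

The proof is in Appendix~\ref{app:known}. Running this method for each
$\theta\in\Theta$ and selecting on fresh samples gives the exponent $\kappa_p$ for
every fixed link.

\section{Hardness for proper learners}\label{sec:hardness}

Let $\optrelu$ be the least error of $f_{u_0,w}$ over $\norm{w}\le1$, where
$u_0(s)=\min\{s_+,1\}$. On the unit ball these are exactly the ReLUs, and we always
have $\opt\le\optrelu$. The next theorem is stronger than
Theorem~\ref{thm:hard-informal}: the learner only has to compete with this one
link, and it may use any monotone link and weights of any norm.

\begin{theorem}\label{thm:hard}
  Fix $p\in[2,\infty]$ and $\gamma,C>0$. Suppose that a randomized algorithm, given
  $\eps$ and samples from any $p$-th moment bounded $P$, runs in time polynomial in
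  $d$, $1/\eps$ and the bit length of a sample. Suppose that with probability at
  least $3/4$ it outputs $w\in\R^d$ such that
  \[
    \err(f_{u,w})\le C\,\optrelu^{\kappa_p+\gamma}+\eps
    \quad\text{for some nondecreasing }u:\R\to\R.
  \]
  Then $k$-Clique on $N$-vertex graphs has a bounded-error randomized algorithm
  with running time $F(k)N^{O(1)}$, for a computable function $F$.
\end{theorem}

The problem $k$-Clique is W[1]-complete, and such an algorithm would refute the
randomized exponential time hypothesis \citep{CHKX06}. The proof has two steps. We
first encode a sparse feasibility problem as a learning problem
(Section~\ref{sec:systems}), and then encode $k$-Clique as a sparse feasibility
problem (Sections~\ref{sec:hashing} and~\ref{sec:tree}).

\subsection{Properties of a hard system}\label{sec:systems}

\begin{definition}[Sparse and spread systems]\label{def:system}
  A \emph{$(D,\Delta)$-system} is a matrix $A$ with entries in $\{-1,0,1\}$ and
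  columns indexed by $\{0,1,\dots,D\}$, which has at most $\Delta$ nonzero entries
  in each row and in each column.
  \begin{enumerate}
    \item The system is \emph{sparse} if some $z\in\{0,1\}^{D+1}$ has $z_0=1$,
          satisfies $Az\le0$, and has at most $\Delta$ ones.
    \item The system is \emph{spread} if every $z\in[0,\infty)^{D+1}$ with $z_0=1$
          and $\norm{(Az)_+}_1\le1/\Delta$ has more than $D/\Delta$ nonzero entries
          among $z_1,\dots,z_D$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:embedding}
  Let $p\in[2,\infty]$ be rational or infinite. Let $A$ be a $(D,\Delta)$-system
  with $\log_2(72D\Delta^4)+2\le\Delta/4$. In polynomial time one can construct a
  finitely supported, $p$-th moment bounded distribution on $\R^{D+1}\times[0,1]$
  with the following properties.
  \begin{enumerate}
    \item If $A$ is sparse, then $\optrelu\le D^{-3+2/p}$.
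    \item If $A$ is spread, then $\err(f_{u,w})\ge10^{-5}\Delta^{-9}D^{-2+2/p}$ for
          every $w$ and every nondecreasing $u:\R\to\R$.
  \end{enumerate}
\end{lemma}

We prove the lemma in Appendix~\ref{app:embedding}. The ratio of its two exponents
is $\kappa_p$, so we need hard systems in which $\Delta$ is an arbitrarily small
power of $D$.

\begin{proposition}\label{prop:gap}
  Let $k\ge2$ and $\ell\ge1$ be integers. Let $G$ be a graph on $N=M^k$ vertices,
  where the integer $M$ exceeds a computable function of $k$ and $\ell$. In
  randomized time $N^{O(\ell)}$ one can construct a $(D,\Delta)$-system with
  $\Delta=N^5$ and $N^\ell\le D\le N^{\ell+4}$. If $G$ has a $k$-clique, the system
  is sparse. Otherwise it is spread with probability at least $0.99$.
\end{proposition}

In the next two subsections, every statement that a quantity is small for large
$N$ refers to fixed $k$ and $\ell$.

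\subsection{Hashing a clique}\label{sec:hashing}

Set
\[
  \eta=\lceil\log N\rceil^{-2},\qquad
  R=3\lceil\log N\rceil^3,\qquad
  K=\lfloor\eta M/8\rfloor,\qquad
  \zeta=H_2(3\eta)+3\eta\log N.
\]
Since $\zeta=O(1/\log N)$, we may assume that $\eta\le1/6$, $K\ge\eta M/16$ and
$7k^2\zeta<1$. Draw independent uniformly random functions
$h_1,\dots,h_R:[N]\to[M]$. By Lemma~\ref{lem:expander}, with probability at least
$0.99$ they satisfy
\begin{equation}\label{eq:lossless}
  \sum_{\sigma=1}^R|h_\sigma(S)|\ge(1-\eta)R|S|
  \qquad\text{for all }S\subseteq[N]\text{ with }|S|\le K.
\end{equation}
This has the following consequence, proved in Appendix~\ref{app:dichotomy}. If all
hashes of a random vertex are concentrated, then one of them nearly determines the
vertex.

\begin{lemma}\label{lem:dichotomy}
  Assume~\eqref{eq:lossless}, and let $Z$ be a random element of $[N]$. Suppose
  that for every $\sigma\in[R]$ there is a set $T_\sigma\subseteq[M]$ with
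  $|T_\sigma|\le K/4$ and $\P(h_\sigma(Z)\notin T_\sigma)\le\eta$. Then
  $H(Z\mid h_\sigma(Z))\le\zeta$ for some $\sigma$.
\end{lemma}

We describe a $k$-tuple of vertices by revealing at most two of them and hashing
the rest. A \emph{pattern} is a word $\pi\in([R]\cup\{*\})^k$ with at most two
stars, and it is \emph{closed} if it has no star. A \emph{view} of $\pi$ is a tuple
$\omega$ with $\omega_i\in[N]$ if $\pi_i=*$ and $\omega_i\in[M]$ otherwise. If
$\pi$ has two stars, we also require the two revealed vertices to be adjacent in
$G$. Let $\Omega_\pi$ be the set of views of $\pi$, so that $|\Omega_\pi|\le N^3$.

Write $\pi\to\pi'$ if $\pi'$ comes from $\pi$ by replacing one star, say in
position $i$, with some $\sigma\in[R]$. Replacing $\omega_i$ with
$h_\sigma(\omega_i)$ then defines a map
$\varphi_{\pi,\pi'}:\Omega_\pi\to\Omega_{\pi'}$. An ordered $k$-clique gives one
view of each pattern, and these views agree under all the maps. The key lemma says
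that without a clique, approximate agreement forces some hash value to be widely
spread.

\begin{lemma}\label{lem:key}
  Assume~\eqref{eq:lossless} and that $G$ has no $k$-clique. For each pattern
  $\pi$, let $P_\pi$ be a probability distribution on $\Omega_\pi$. Suppose that
  whenever $\pi\to\pi'$, the image of $P_\pi$ under $\varphi_{\pi,\pi'}$ is within
  total variation distance $\eta/2$ of $P_{\pi'}$. Then there are a closed pattern
  $\pi$ and a position $i$ such that more than $K/4$ symbols have probability at
  least $\eta/(2M)$ under the $i$-th marginal of $P_\pi$.
\end{lemma}
\begin{proof}
  Suppose not. Then each marginal of each closed pattern puts all but $\eta/2$ of
  its mass on at most $K/4$ symbols. Fix a closed pattern $\pi$ for which
  $H(P_\pi)$ is largest. We will decode a clique from a sample of $P_\pi$.

  Fix a position $i$. Let $\pi^i$ be $\pi$ with a star in position $i$, and draw
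  $(Z,W_{-i})\sim P_{\pi^i}$, where $Z$ is the revealed vertex. Put
  $W_i=h_{\pi_i}(Z)$. For every $\sigma$, the law of $(h_\sigma(Z),W_{-i})$ is
  within $\eta/2$ of the distribution of a closed pattern. Thus $Z$ satisfies the
  hypothesis of Lemma~\ref{lem:dichotomy}. Let $\sigma$ be the index that it
  provides. Closed patterns have $M^k=N$ views, so Lemma~\ref{lem:entropy}(2) and
  the choice of $\pi$ give
  \[
    H(Z,W_{-i})\le H(h_\sigma(Z),W_{-i})+\zeta\le H(P_\pi)+2\zeta\le H(W)+3\zeta.
  \]
  Since $W$ is a function of $(Z,W_{-i})$, we obtain $H(Z\mid W)\le3\zeta$. By
  Lemma~\ref{lem:entropy}(3), some map $v_i:[M]^k\to[N]$ has
  $\P(v_i(W)\ne Z)\le3\zeta$.

  Now fix $i<j$. Draw a view from the distribution of the pattern obtained from
  $\pi$ by placing stars at $i$ and $j$. Let $Z_i,Z_j$ be its revealed vertices,
  which are adjacent. Let $W'$ be the result of hashing them with $h_{\pi_i}$ and
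  $h_{\pi_j}$. The law of $(Z_i,W'_{-i})$ is within $\eta/2$ of $P_{\pi^i}$, so
  $\P(v_i(W')\ne Z_i)\le3\zeta+\eta/2$. The same holds for $j$. Moreover, the law of
  $W'$ is within $\eta$ of $P_\pi$. For $\omega\sim P_\pi$, it follows that
  \[
    \P\big(v_i(\omega)\text{ is not adjacent to }v_j(\omega)\big)
    \le6\zeta+2\eta\le7\zeta.
  \]
  As $7k^2\zeta<1$, some $\omega$ makes $v_1(\omega),\dots,v_k(\omega)$ pairwise
  adjacent. This is a $k$-clique, which is a contradiction.
\end{proof}

\subsection{Amplifying the gap}\label{sec:tree}

Lemma~\ref{lem:key} gives a gap of about $M$ using about $N^3$ variables. We place
copies of the construction on a tree. The gaps then multiply from one level to the
next, while the factor $N^3$ is paid only once.

Let $Q$ be the set of pairs $(\pi,i)$ with $\pi$ closed and $i\in[k]$, so that
$|Q|=kR^k$. The nodes of the tree are the words of length at most $t=\ell k$ over
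the alphabet $Q\times[M]$. Every node $\nu$ has a variable $z_\nu$, and the
variable of the root is $z_0$. Every node $\nu$ of depth less than $t$ also has a
variable $z_\nu(\pi,\omega)$ for each pattern $\pi$ and each
$\omega\in\Omega_\pi$. At such a node we impose the equations
\begin{align}
  \sum_{\omega\in\Omega_\pi}z_\nu(\pi,\omega)
   & =z_\nu
   &  & \text{for every pattern }\pi,\label{eq:mass}                                 \\
  \sum_{\omega:\ \varphi_{\pi,\pi'}(\omega)=\omega'}z_\nu(\pi,\omega)
   & =z_\nu(\pi',\omega')
   &  & \text{for }\pi\to\pi'\text{ and }\omega'\in\Omega_{\pi'},\label{eq:consistent} \\
  \sum_{\omega:\ \omega_i=b}z_\nu(\pi,\omega)
   & =z_{\nu\cdot((\pi,i),b)}
   &  & \text{for }(\pi,i)\in Q\text{ and }b\in[M].\label{eq:child}
\end{align}
Here $\nu\cdot((\pi,i),b)$ is the child obtained by appending one letter. We write
each equation as two homogeneous inequalities and let $A$ be the resulting matrix.
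Then $\norm{(Az)_+}_1$ is the sum of the absolute residuals of all equations.

A clique gives a solution in which each active internal node has only $|Q|$ active
children. Without a clique, Lemma~\ref{lem:key} forces $\Omega(\eta M)$ children of
substantial mass at every node whose equations nearly hold.
Appendix~\ref{app:gap} carries out the counting and proves
Proposition~\ref{prop:gap}.

\subsection{Proof of Theorem~\ref{thm:hard}}

If $p$ is finite and irrational, we replace it with a slightly larger rational
number and halve $\gamma$. The hypothesis still holds, because the class of
distributions shrinks and $\kappa_p$ is continuous.

Let $\ell=\lceil45/\gamma\rceil$. Given an instance of $k$-Clique, add isolated
vertices until Proposition~\ref{prop:gap} applies and $N$ is large enough for the
estimates below. This multiplies the number of vertices by at most a computable
function of $k$. Construct the system, and then the distribution of
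Lemma~\ref{lem:embedding}. The condition in that lemma holds for large $N$.

We have $\Delta^9=N^{45}\le D^\gamma$. If the system is spread, every $f_{u,w}$
with $u$ nondecreasing therefore has error at least
\[
  L:=10^{-5}D^{-2+2/p-\gamma}.
\]
If the system is sparse, then $(3-2/p)\kappa_p=2-2/p$ and $3-2/p\ge2$ give
\[
  C\,\optrelu^{\kappa_p+\gamma}\le C\,D^{-2+2/p-2\gamma}\le L/4
\]
for large $N$. Run the learner with $\eps\in[L/8,L/4]$. For its output $w$, compute
the least error of $f_{u,w}$ over nondecreasing $u$. This is isotonic regression on
the finite support, so it takes polynomial time. If there is a clique, the result
is at most $L/2$ with probability at least $3/4$. If there is none, the result is
at least $L$ with probability at least $0.99$. The total time is polynomial in $D$,
with an exponent that does not depend on $k$.\qed

\section{Limits of correlational algorithms}\label{sec:csq}

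A \emph{correlational algorithm} with tolerance $\tau$ knows the distribution of
$X$. It may adaptively choose functions $g$ with $\E[g(X)^2]\le1$, and for each it
receives a number within $\tau$ of $\E[Yg(X)]$. It then outputs an arbitrary
function. This model contains the population versions of GLMtron, of gradient
descent on the squared loss, and of calibrated multiaccuracy.

\begin{theorem}\label{thm:csq}
  For every $\gamma>0$ there is $c>0$ such that the following holds for a sequence
  of values $\alpha\to0$. There is a finite family of distributions in dimension
  $d\le1/\alpha$ that share one marginal on the unit ball, and each of which has
  $\optrelu\le\alpha$. Suppose that a correlational algorithm makes $T$ queries of
  tolerance $\tau$. If it reaches error $\alpha^{1/2+\gamma}$ with probability at
  least $1/2$ on every member of the family, for all valid answers, then
  $T/\tau^2\ge\exp(c\log^2(1/\alpha))$.
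\end{theorem}

The proof is in Appendix~\ref{app:csq}. The hard labels are a ReLU that is rarely
positive, plus a small perturbation at every point. This is the kind of noise that
the margin in~\eqref{eq:lp} ignores.

We close with the obstacle for general improper learners. Let $X$ lie in the unit
ball and $S\in\{\pm1\}$. Suppose that some unit vector $w$ has
$S\ip{w}{X}\ge\rho$ except with probability $\beta$, where $\rho\le1/2$. For the
labels $Y=\rho(1+S)$, the link $\min\{(s+\rho)_+,2\rho\}$ shows that
$\opt\le4\rho^2\beta$. Thresholding any predictor of error at most $\rho^2/10$ at
$\rho$ predicts $S$ with error at most $1/10$. An exponent above $2/3$ would thus
give a polynomial time learner for halfspaces with margin $\rho$ that tolerates a
noise rate of $\rho^{1-c}$, for some constant $c>0$. To our knowledge no such
learner is known; see \citet{BS12} for this problem.

\newpage
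\appendix

\section{Helper lemmas}

\begin{lemma}[Excess residuals]\label{lem:excess}
  Let $r\ge0$ be a random variable with $\E[r^2]=\alpha$, and let $\theta>0$. Then
  $\norm{(r-\theta)_+}_{L^q}\le\alpha^{1-1/p}\theta^{-(1-2/p)}$.
\end{lemma}
\begin{proof}
  Since $q\le2$, we have $(r-\theta)_+^q\le r^q\ind{r>\theta}\le r^2\theta^{q-2}$.
  Take expectations and use $1/q=1-1/p$.
\end{proof}

\begin{lemma}[Uniform convergence]\label{lem:uniform}
  For every distribution on $\R^d\times[0,1]$,
  \[
    \E\sup_{u\in\cU,\ w\in\R^d}\big(\err(f_{u,w})-\err_n(f_{u,w})\big)
    =O\big(\sqrt{d/n}\big).
  \]
\end{lemma}
\begin{proof}
  The map $s\mapsto(s-y)^2$ is $2$-Lipschitz on $[0,1]$. By symmetrization and
  contraction, it suffices to bound the Rademacher complexity of the functions
  $f_{u,w}$. Each of them is the average over $s\in[0,1]$ of the indicators
  $\ind{f_{u,w}>s}$. These indicate halfspaces, the empty set or the whole space,
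  which together form a class of VC dimension $d+1$. A class of VC dimension $d+1$
  has Rademacher complexity $O(\sqrt{d/n})$
  \citep[Section~8.3]{Vershynin18}, and taking averages does not increase it.
\end{proof}

\begin{lemma}[Entropy and guessing]\label{lem:entropy}
  Let $Z,Z'$ take values in a set of size at most $N$, let $W$ be a discrete random
  variable, and let $0\le\delta\le1/2$.
  \begin{enumerate}
    \item If $\P(v(W)\ne Z)\le\delta$ for some map $v$, then
          $H(Z\mid W)\le H_2(\delta)+\delta\log N$.
    \item If the laws of $Z$ and $Z'$ are within total variation distance $\delta$,
          then $|H(Z)-H(Z')|\le H_2(\delta)+\delta\log N$.
    \item Some map $v$ has $\P(v(W)\ne Z)\le H(Z\mid W)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first claim is Fano's inequality. For the second, couple $Z$ and $Z'$ so that
  they differ with probability at most $\delta$, and use
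  $H(Z)-H(Z')\le H(Z\mid Z')$ and its mirror image. For the third, let $v(W)$ be a
  most likely value of $Z$ given $W$. A distribution whose largest atom is $a$ has
  entropy at least $-\log a\ge1-a$.
\end{proof}

\begin{lemma}[Random hash functions]\label{lem:expander}
  With the parameters of Section~\ref{sec:hashing}, property~\eqref{eq:lossless}
  fails with probability at most $2/N^2$.
\end{lemma}
\begin{proof}
  Fix $S$ of size $s$ with $1\le s\le K$, and reveal the $Rs$ values $h_\sigma(v)$,
  $v\in S$, one at a time. Given the past, each repeats an earlier value of the same
  $h_\sigma$ with probability at most $K/M\le\eta/8$. The left side
  of~\eqref{eq:lossless} equals $Rs$ minus the number of repeats. By the Chernoff
  bound, there are at least $\eta Rs$ repeats with probability at most
  $(e/8)^{\eta Rs}\le e^{-\eta Rs}\le N^{-3s}$. Now sum over the at most $N^s$ sets
  of each size $s$.
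\end{proof}

\section{Proofs for Section~\ref{sec:performance}}
\subsection{Proof of Proposition~\ref{prop:known}}\label{app:known}

Let $\alpha=\err(f_{u,w_*})\le1$ and $r_w=\psi_\theta(f_{u,w}(X)-Y)$. The
assumption on $\theta$ gives $\alpha^{1-1/p}\le\theta^{3-2/p}$ and
$\alpha\le\theta^2$. Thus $\norm{r_{w_*}}_{L^q}\le\theta^2$ by
Lemma~\ref{lem:excess}, and $\E[r_{w_*}^2]\le\theta^2$.

For fixed $Y$, the map $s\mapsto\psi_\theta(u(s)-Y)$ is nondecreasing and
$1$-Lipschitz. For every $w$ in the unit ball it follows that
\[
  \E[(r_w-r_{w_*})^2]\le\E[(r_w-r_{w_*})\ip{w-w_*}{X}]
  \le\E[r_w\ip{w-w_*}{X}]+2\theta^2.
\]
The last step uses H\"older's inequality and $\norm{\ip{w-w_*}{X}}_{L^p}\le2$.
Since $|f_{u,w}(X)-Y|\le\theta+|r_w-r_{w_*}|+|r_{w_*}|$, we obtain
\begin{equation}\label{eq:known}
  \err(f_{u,w})\le12\theta^2+3\,\E[r_w\ip{w-w_*}{X}].
\end{equation}

Let $\lambda=1/\sqrt{nd}$ and $G_t=\psi_\theta(f_{u,w_t}(X_t)-Y_t)X_t$. Then
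$\E\norm{G_t}^2\le\E\norm{X}^2\le d$. Projection onto the ball does not increase
the distance to $w_*$, so
\[
  2\lambda\ip{G_t}{w_t-w_*}
  \le\norm{w_t-w_*}^2-\norm{w_{t+1}-w_*}^2+\lambda^2\norm{G_t}^2.
\]
Summing over $t$ gives
$\frac1n\sum_{t=1}^n\E\ip{G_t}{w_t-w_*}\le\frac{1}{2\lambda n}+\frac{\lambda d}{2}
  =\sqrt{d/n}$.
As $(X_t,Y_t)$ is independent of $w_t$, the claim follows by
averaging~\eqref{eq:known} over $w=w_1,\dots,w_n$.\qed

\section{Proofs for Section~\ref{sec:hardness}}

\subsection{Proof of Lemma~\ref{lem:embedding}}\label{app:embedding}

The matrix $A$ has at most $(D+1)\Delta$ nonzero rows. Add or delete zero rows so
that it has exactly $m=2D\Delta$ rows. Let $\mu$ be the largest integer power of
two that is at most $D^{1/p}/(2\Delta^2)$, and put $\theta=\mu/(18D\Delta^2)$. Then
\begin{equation}\label{eq:theta}
  \frac{D^{1/p-1}}{72\Delta^4}\le\theta\le\frac{D^{1/p-1}}{36\Delta^4}
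  \le\frac{1}{36\sqrt D}.
\end{equation}
Let $J$ be the integer with $1/4<2^J\theta\le1/2$. By the hypothesis of the lemma,
$J+2\le\Delta/4$. Let $e_0,\dots,e_D$ be the standard basis. Draw a pair $(a,Y)$
from one of the following three types, each with probability $1/3$.
\begin{enumerate}
  \item \emph{Calibration.} Choose $b$ uniformly from
        $\{0,\theta,2\theta,4\theta,\dots,2^J\theta\}$, and set $a=be_0$ and $Y=b$.
  \item \emph{Sparsity.} Choose $i$ uniformly from $[D]$, and set
        $a=\theta e_0-\mu e_i$ and $Y=\theta$.
  \item \emph{Feasibility.} Let $a$ be $\mu$ times a uniformly random row of $A$,
        and set $Y=0$.
\end{enumerate}
Finally set $X=\Phi a$, where $\Phi=\operatorname{diag}(2,2\Delta,\dots,2\Delta)$.
We identify $w$ with $z=\Phi w$, so that $\ip{w}{X}=\ip{z}{a}$.

\paragraph{Moments}
It suffices to check each type separately. Let $\norm{v}=1$. In the first type
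$\norm{X}\le1$. In the second,
\[
  \norm{\ip{v}{X}}_{L^p}\le2\theta+2\Delta\mu D^{-1/p}\le2\theta+1/\Delta\le1,
\]
because the $\ell_p$ norm is at most the Euclidean norm. For the third type, the
bounds on the rows and columns of $A$ give $\norm{A}\le\Delta$. Hence
$\norm{\ip{v}{X}}_{L^p}\le\mu m^{-1/p}\norm{A\Phi v}\le2\Delta^2\mu D^{-1/p}\le1$.

\paragraph{Sparse systems}
Let $z$ be as in Definition~\ref{def:system}(1) and $w=\Phi^{-1}z$. Then
$\norm{w}^2\le\frac14+\frac{\Delta}{4\Delta^2}\le1$. The neuron $f_{u_0,w}$ is exact
on the first and third types, and on the sparsity examples with $z_i=0$. On the
remaining examples it predicts $0$. Its error is therefore at most
$\theta^2\Delta/D\le D^{-3+2/p}$.

\paragraph{Spread systems}
Let $\rho=\theta/(2\sqrt\Delta)$. By~\eqref{eq:theta},
$\rho^2/3\ge10^{-5}\Delta^{-9}D^{-2+2/p}$. Suppose that $\err(f_{u,w})\le\rho^2/3$
for some $w$ and some nondecreasing $u$. We will show that $A$ is not spread.

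Within each type the mean squared residual is at most $\rho^2$. Every calibration
residual is thus at most $\rho\sqrt{J+2}\le\theta/4$ in absolute value. In
particular $u(\theta z_0)>u(0)$, so $z_0>0$. After dividing $z$ by $z_0$ and
rescaling the argument of $u$, we may assume that $z_0=1$. We then have
\begin{equation}\label{eq:calibrated}
  u(0)\le\theta/4
  \qquad\text{and}\qquad
  u(2^j\theta)\ge\tfrac34\,2^j\theta\quad\text{for }0\le j\le J.
\end{equation}

Consider an example of the second or third type. Let $s=\ip{z}{a}$ and
$r=|u(s)-Y|$. We claim that
\begin{equation}\label{eq:preactivation}
  s\le3(\theta+r).
\end{equation}
Indeed, $r\le\rho\sqrt m\le\theta\sqrt D$, so~\eqref{eq:theta} gives
$u(s)\le\theta+r\le1/18<u(2^J\theta)$. Hence $s<2^J\theta$. If $s<\theta$, there is
nothing to prove. Otherwise $2^j\theta\le s<2^{j+1}\theta$ for some $0\le j<J$,
and~\eqref{eq:calibrated} gives $\theta+r\ge u(s)\ge3s/8$. This
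proves~\eqref{eq:preactivation}.

Let $S=\{i\in[D]:\mu z_i\ge\theta\}$, and let $r_i$ be the absolute residual of the
$i$-th sparsity example. For $i\in S$ the prediction is at most $u(0)$, so
$r_i\ge3\theta/4$. It follows that $|S|\le16D\rho^2/(9\theta^2)\le D/\Delta$. For
$i\notin S$ we have $\mu z_i<\theta$, and~\eqref{eq:preactivation} gives
$-\mu z_i\le3(\theta+r_i)$. The mean absolute residual in each type is at most
$\rho\le\theta$. Summing over the second type, and then
summing~\eqref{eq:preactivation} over the third, we get
\[
  \sum_{i\in[D]\setminus S}|z_i|\le\frac{6D\theta}{\mu}
  \qquad\text{and}\qquad
  \norm{(Az)_+}_1\le\frac{6m\theta}{\mu}=\frac{12D\Delta\theta}{\mu}.
\]
Let $z'$ agree with $z$ on $S\cup\{0\}$ and vanish elsewhere. Then $z'\ge0$ and
$z'_0=1$. Each column of $A$ has $\ell_1$ norm at most $\Delta$, so
$\norm{(Az')_+}_1\le18D\Delta\theta/\mu=1/\Delta$. Since $|S|\le D/\Delta$, the
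system is not spread.\qed

\subsection{Proof of Lemma~\ref{lem:dichotomy}}\label{app:dichotomy}

Let $S$ be the set of $v\in[N]$ such that $h_\sigma(v)\in T_\sigma$ for at least
half of the indices $\sigma$. By Markov's inequality, $\P(Z\notin S)\le2\eta$. If
$S$ had a subset $S'$ of size $K$, then
\[
  \sum_\sigma|h_\sigma(S')|\le\sum_\sigma|T_\sigma|+\frac{RK}{2}\le\frac34RK,
\]
which contradicts~\eqref{eq:lossless}. Hence $|S|<K$.

List $S$ as $v_1,\dots,v_s$ so that the probabilities $a_j=\P(Z=v_j)$ are
nonincreasing, and put $a_{s+1}=0$. Given $\sigma$ and $h_\sigma(Z)$, guess the
first $v_j$ with that hash value, or an arbitrary vertex if there is none. Let
$b_j$ be the fraction of indices $\sigma$ for which $v_j$ has the same hash as an
earlier vertex of the list. Applying~\eqref{eq:lossless} to $\{v_1,\dots,v_i\}$
gives $\sum_{j\le i}b_j\le\eta i$. Summation by parts yields
\[
  \sum_{j=1}^sa_jb_j=\sum_{i=1}^s(a_i-a_{i+1})\sum_{j\le i}b_j
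  \le\eta\sum_{i=1}^s(a_i-a_{i+1})\,i\le\eta.
\]
For uniformly random $\sigma$, the guess is therefore wrong with probability at
most $3\eta$. The same bound holds for some fixed $\sigma$, and
Lemma~\ref{lem:entropy}(1) completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:gap}}\label{app:gap}

We use the matrix $A$ of Section~\ref{sec:tree}. The number of patterns is at most
$(R+1)^k$. For fixed $k$ and $\ell$, this number, $|Q|^t$ and $\eta^{-t}$ are all
polylogarithmic in $N$. Also $M^t=N^\ell$.

\paragraph{Size}
The tree has $(|Q|M)^t$ leaves and at most twice as many nodes. Each node has at
most $1+(R+1)^kN^3$ variables. Thus $N^\ell\le D\le N^{\ell+4}$ for large $N$. An
equation involves at most $N^3+1$ variables, each with coefficient $\pm1$. A
variable $z_\nu$ appears in at most $(R+1)^k+1$ equations, and a variable
$z_\nu(\pi,\omega)$ appears in at most $1+2R+2k$. Hence $A$ is a $(D,N^5)$-system,
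and it can be written down in time $N^{O(\ell)}$.

\paragraph{Graphs with a clique}
Let $(v_1,\dots,v_k)$ be a clique. Call a node \emph{active} if each of its letters
$((\pi,i),b)$ has $b=h_{\pi_i}(v_i)$. At every active node $\nu$, set $z_\nu=1$. If
$\nu$ is not a leaf, also set $z_\nu(\pi,\omega)=1$ for each pattern $\pi$, where
$\omega$ is the view of the clique. Set all other variables to zero.
Equations~\eqref{eq:mass}--\eqref{eq:child} hold, and the number of ones is at most
$2|Q|^t(1+(R+1)^k)\le N$. The system is therefore sparse.

\paragraph{Graphs without a clique}
Assume~\eqref{eq:lossless}, which holds with probability at least $0.99$. Let
$z\ge0$ have $z_0=1$ and $\norm{(Az)_+}_1\le1/\Delta$. Let $E_\nu$ be the sum of
the absolute residuals of the equations at $\nu$, so that $\sum_\nu E_\nu\le1/N$.
Set
\[
  \beta=\frac{\eta}{8M}\qquad\text{and}\qquad\delta=\frac{\eta^2}{1024}.
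\]
Call a node of depth $j$ \emph{heavy} if $z_\nu\ge\beta^j$. Call an internal node
\emph{accurate} if $E_\nu\le\delta z_\nu$.

We first show that a heavy, accurate node $\nu$ has at least $\eta M/128$ heavy
children. By~\eqref{eq:mass}, the total mass of $z_\nu(\pi,\cdot)$ lies within
$\delta z_\nu$ of $z_\nu>0$. Let $P_\pi$ be this vector normalized to a probability
distribution. Then $\norm{P_\pi-z_\nu(\pi,\cdot)/z_\nu}_1\le\delta$. For
$\pi\to\pi'$, equation~\eqref{eq:consistent} shows that the image of $P_\pi$ is
within $\ell_1$ distance $3\delta\le\eta$ of $P_{\pi'}$.

Lemma~\ref{lem:key} now gives a pair $(\pi,i)\in Q$ and more than
$K/4\ge\eta M/64$ symbols $b$ for which the left side of~\eqref{eq:child} is at
least
\[
  (1-\delta)z_\nu\cdot\frac{\eta}{2M}\ge2\beta z_\nu.
\]
The corresponding child is heavy unless its equation~\eqref{eq:child} has residual
at least $\beta z_\nu$. This happens for at most $\delta/\beta=\eta M/128$ symbols,
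so at least $\eta M/128$ children are heavy.

We next show by induction that there are at least $n_j=(\eta M/256)^j$ heavy nodes
of depth $j$, for $0\le j\le t$. The root is heavy. A heavy node of depth $j<t$
that is not accurate has $E_\nu>\delta\beta^j$. The number of such nodes is thus at
most
\[
  \frac{\beta^{-j}}{\delta N}=\frac{(2048/\eta^2)^j}{\delta N}\,n_j\le\frac{n_j}{2}
\]
for large $N$. So at least $n_j/2$ nodes of depth $j$ are both heavy and accurate,
and together they have at least $n_{j+1}$ heavy children.

The number of nonzero leaf variables is therefore at least
$n_t=(\eta/256)^tN^\ell>N^{\ell-1}\ge D/\Delta$. The system is spread.\qed

\section{Proof for Section~\ref{sec:csq}}
\subsection{Proof of Theorem~\ref{thm:csq}}\label{app:csq}

We use the polynomial designs of \citet{NW94} and the orthogonality argument for
statistical queries \citep{BFJKMR94,Szorenyi09}. Fix $\delta>0$ small in terms of
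$\gamma$, and let $k$ be a large integer. Let $j=\lfloor\delta k\rfloor$, and let
$r\ge k$ be a prime with $2^{\delta k}\le r\le2^{\delta k+1}$. Let $\mathcal S$ be
the family of sets $\{(i,\phi(i)):i\in[k]\}\subseteq[k]\times\mathbb F_r$, where
$\phi$ ranges over the polynomials of degree at most $j$. Distinct members of
$\mathcal S$ share at most $j$ points, and
$|\mathcal S|=r^{j+1}\ge2^{\delta^2k^2}$.

\paragraph{The distributions}
Let $d=kr+1$ and $X=(1,\xi)/\sqrt d$, where $\xi$ is a uniform sign vector indexed
by $[k]\times\mathbb F_r$. Write $\chi_I=\prod_{i\in I}\xi_i$, and put
\[
  a=\frac{1}{k\sqrt d},\qquad
  b=2^{-k}\sum_{i=0}^j\binom ki\le2^{-k}(e/\delta)^{\delta k},\qquad
  \alpha=4a^2b^2.
\]
For $S\in\mathcal S$, the vector $w_S=(1-k,\mathbf 1_S)/k$ has norm at most $1$,
and
\[
  f_{u_0,w_S}(X)=a\,\ind{\xi_i=1\text{ for all }i\in S}
  =a2^{-k}\sum_{I\subseteq S}\chi_I.
\]
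Define the labels of the distribution indexed by $S$ as
\[
  Y_S=ab+\Psi_S,
  \qquad\text{where}\qquad
  \Psi_S=a2^{-k}\sum_{I\subseteq S,\ |I|>j}\chi_I.
\]
The omitted terms have total absolute value at most $ab$, so
$0\le Y_S-f_{u_0,w_S}(X)\le2ab$. Hence $Y_S\in[0,1]$ and $\optrelu\le\alpha$.

No set of size greater than $j$ lies in two members of $\mathcal S$. The functions
$\Psi_S$ are therefore orthogonal, and each has squared norm $v=a^22^{-k}(1-b)$.
For $\delta$ small enough and $k$ large,
\[
  2^{-3k}\le\alpha\le1/d
  \qquad\text{and}\qquad
  \alpha^{1/2+\gamma}\le(2b)^{1+2\gamma}\le2^{-(1+\gamma)k}
  <\tfrac12\,2^{-(1+2\delta)k}\le\frac v2.
\]

\paragraph{The queries}
Fix the algorithm's randomness, and run it while answering every query $g$ with
$ab\,\E[g(X)]$. This answer is valid for $S$ unless $|\E[\Psi_Sg(X)]|>\tau$. By
Bessel's inequality, that happens for at most $v/\tau^2\le1/\tau^2$ sets $S$ per
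query. Distinct label functions are at $L^2$ distance $\sqrt{2v}$, so the output of
this run has error less than $v/2$ for at most one $S$.

For each $S$, let the oracle give the above answer whenever it is valid, and the
exact answer otherwise. For uniformly random $S$, the algorithm then reaches error
$\alpha^{1/2+\gamma}$ with probability at most $(T/\tau^2+1)/|\mathcal S|$. Success
with probability $1/2$ requires $T/\tau^2\ge2^{\delta^2k^2-1}-1$. Since
$\log(1/\alpha)\le3k$, the theorem follows.\qed

\end{document}
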